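# Every point of the adelic Grassmannian generates exceptional Krall polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasman and Milson showed that the wave functions of countably many points of Wilson's adelic Grassmannian, with two KP times, generate the exceptional Hermite polynomials. We extend this to every point and any finite number of times. The coefficients are explicit and satisfy differential equations and recurrence relations. For the Hermite weight they are exactly biorthogonal. We also prove a converse, which classifies the exceptional orthogonal polynomials with a smooth positive weight on the whole line, for differential operators of arbitrary order.

## 1. Introduction

### 1.1 Previous results

Kasman and Milson [KM1] attach to each partition $\lambda$ a point $W^{(\lambda)}$ of the adelic Grassmannian $\mathrm{Gr}^{\rm ad}$. They prove that the Laurent coefficients of its wave function, with $t_k=0$ for $k>2$, are the exceptional Hermite polynomials divided by a common denominator. They leave open the extension to other points and higher times. The strongest related results known to me are the following.

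* Paluso and Kasman [PK] express the exceptional Hermite polynomials through Calogero–Moser matrices.
* Kasman, Milson and Gekhtman [KMG] treat all points at $t_2=-\frac12$. They show that the series coefficients of a wave function and of its bispectral dual are *almost* biorthogonal for the Hermite product.
* Kasman and Milson [KM2] give a one-parameter family of "exceptional Krall" polynomials, specializing a family from [GHH]. It has one missing degree, an operator of order four, and an indefinite inner product.
* The exceptional Hermite systems with an operator of order two are classified in [GGM, GFGM]. Castillo and Shapiro [CS] classify eigenpolynomials for operators of arbitrary order, assuming a three-term recurrence. Exceptional families generally have no such recurrence.

The main idea here is to expand the wave function in a basis adapted to the point, instead of in powers of $z$.

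### 1.2 Notation and two cited facts

A *one-point functional* is a finite sum $f\mapsto\sum_k c_kf^{(k)}(\xi)$. Let $C=\bigoplus_\xi C_\xi$ be a finite-dimensional space spanned by such functionals on polynomials, and put $\eta(z)=\prod_\xi(z-\xi)^{\dim C_\xi}$. The spaces $W=\eta^{-1}\ker C\subset\mathbb C(z)$ are the points of $\mathrm{Gr}^{\rm ad}$.

The degree of a rational function is its order of growth at infinity. We write $W_{<n}$ for the elements of degree less than $n$. For large $n$, $\dim W_{<n}=n$.

**(F1)** [W1; KM1, §3]. By changing $C$, one may replace $\eta$ by any monic multiple. The stationary wave function is $\psi_W=\eta(z)^{-1}K_Ce^{xz}$, where $K_C$ is the monic differential operator in $x$ with kernel $\{c(e^{xz}):c\in C\}$. Hence a one-point functional that kills $\eta\,\psi_W(x,\cdot)$ identically in $x$ belongs to $C$.

A *datum* $(Y,Z,v,w)$ consists of $N\times N$ matrices $Y,Z$, a column $v$ and a row $w$ with
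$$ZY-YZ+1=vw.$$
Let $x=t_1$ and let $\theta(z)=\sum_{k\ge2}t_kz^k$ be a polynomial. Put
$$X=Y-\theta'(Z),\qquad A=x-X,\qquad \tau(x)=\det A.$$
Then $(X,Z,v,w)$ is again a datum.

**(F2)** [W2], up to signs and transposition. Conjugacy classes of data of all sizes $N$ correspond bijectively to points $W\in\mathrm{Gr}^{\rm ad}$. The wave function of $W$ is
$$\Psi(x,z)=e^{xz+\theta(z)}\det\big(1-A^{-1}(z-Z)^{-1}\big)=e^{xz+\theta(z)}\big(1-wA^{-1}(z-Z)^{-1}v\big).$$
The *dual datum* $(Z^T,Y^T,w^T,v^T)$ corresponds to the bispectral dual $\beta(W)$.

### 1.3 New results

Write $\partial=d/dx$ and put
$$H_m=e^{\theta(\partial)}x^m,\qquad D=\frac{\theta'(\partial)-\theta'(Z)}{\partial-Z},\qquad \Gamma=ZY,\qquad \chi(m)=\det(m-\Gamma).$$
Here $D$ is a polynomial in $\partial$ and $Z$. For $\theta=-z^2/2$ we have $D=-1$, and the $H_m$ are the monic Hermite polynomials.

Let $M\ge0$ be the least integer such that $\chi$ has no integer root $\ge M$. Thus $M=0$ unless $\Gamma$ has an eigenvalue in $\mathbb N_0$. For $m\ge M$ define
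$$
\begin{aligned}
R_m(x)&=H_m-wA^{-1}(YH_m+DH_m')(m-\Gamma)^{-1}v,\\
S_m(z)&=z^m\big(1-w(m-\Gamma)^{-1}Z(z-Z)^{-1}v\big),\\
h_m&=m!\,\chi(m+1)/\chi(m).
\end{aligned}\tag{1}
$$
We shall see that $\dim W_{<M}=M$. Let $S_0,\dots,S_{M-1}$ be any basis of $W_{<M}$, and put $h_0=\dots=h_{M-1}=1$.

**Theorem 1.** For every $W\in\mathrm{Gr}^{\rm ad}$ and every $\theta$, there are rational functions $R_0,\dots,R_{M-1}$ of degree less than $M$ such that the following hold.

**(a) Generating function.** Locally uniformly for $x\notin\operatorname{spec}X$ and $z\notin\operatorname{spec}Z$,
$$\Psi(x,z)=\sum_{m\ge0}\frac{R_m(x)S_m(z)}{h_m}.\tag{2}$$
The $S_m$ are a basis of $W$. The $R_m$ are a basis of a point $V\in\mathrm{Gr}^{\rm ad}$, and the polynomials $\tau R_m$ span a subspace of codimension $N$ in $\mathbb C[x]$.

**(b) Differential equations.** Let $q$ be a nonconstant polynomial with $\chi(m)\mid q(m)-q(m-1)$. Such $q$ exist in every degree $\ge N+1$. Put $d=\max(1,\deg\theta)$. There is a differential operator $L_q$ of order $d\deg q$, with rational coefficients, that preserves $V$ and satisfies
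$$L_qR_m=q(m)R_m\qquad(m\ge M).$$
Some nonconstant polynomial in $L_q$ has every $R_m$, $m\ge0$, as an eigenfunction.

**(c) Sharpness.** Suppose that the roots of $\chi$ are simple and nonzero, and that no two differ by $1$. Then every nonscalar differential operator with rational coefficients having the $R_m$, $m\ge M$, as eigenfunctions is an $L_q$. The least order is then exactly $d(N+1)$.

**(d) Recurrences.** If $f\in\mathbb C[x]$ and $\tau\mid f'$, then $fR_m=\sum_{|k-m|\le k_0}c_{mk}R_k$, with $k_0$ independent of $m$.

**(e) Biorthogonality.** Let $\theta=-z^2/2$. Let $R_k^\vee$ be the coefficients in (2) for $\beta(W)$, with its first $M$ basis vectors suitably chosen. Then $R_mR_k^\vee e^{-x^2/2}$ has no residues. Along any horizontal line avoiding its poles,
$$\frac1{\sqrt{2\pi}}\int R_mR_k^\vee\,e^{-x^2/2}dx=h_m\delta_{mk}\qquad(m,k\ge0).$$

For $W=W^{(\lambda)}$, the stationary wave function depends only on $xz$ [KM1]. By (F2), the datum $(Y/c,cZ,v,w)$ is then conjugate to $(Y,Z,v,w)$ for every $c\neq0$. So $c^mS_m(z/c)=S_m(z)$, that is, $S_m=z^m$ for $m\ge M$. If the remaining $S_m$ are chosen to be monomials, (2) becomes the expansion of [KM1].

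For the converse, write $\bar f(x)=\overline{f(\bar x)}$. The formal adjoint of $L=\sum a_k\partial^k$ for a weight $\omega$ is $L^\dagger=\omega^{-1}\sum(-\partial)^k\circ\bar a_k\omega$.

**Definition.** A *Krall system on $\mathbb R$* consists of a smooth weight $\omega>0$ on $\mathbb R$ with finite moments, and complex polynomials $P_n$ of degree $n$, indexed by a cofinite subset of $\mathbb N_0$, such that:

* the $P_n$ are an orthogonal basis of $L^2(\omega)$;
* they are eigenfunctions of an operator $L=L^\dagger$ of positive order with rational coefficients.

Nothing is assumed about the form of $\omega$, the order of $L$, or recurrence relations. For $V\in\mathrm{Gr}^{\rm ad}$, written in the variable $x$, put
$$V^\perp=\{g\in\mathbb C(x): f\bar g\,e^{-x^2/2}\text{ has no residues, for every }f\in V\}.$$
Let $\mathcal S$ be the set of $V\in\mathrm{Gr}^{\rm ad}$ such that $V=V^\perp$ and no element of $V$ has a real pole.

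**Theorem 2.**

**(a)** Let $V=\eta^{-1}\ker C\in\mathcal S$, with $\eta$ chosen without real zeros. Orthogonalizing $\eta V$ by increasing degree for the weight $e^{-x^2/2}/|\eta|^2$ gives a Krall system. Its members are the $\eta R_m$, where the $R_m$ are the coefficients of an expansion (2) with $\theta=-z^2/2$. Their squared norms are $\sqrt{2\pi}\,h_m$, and the operator can be taken of order $2N+2$.

**(b)** Every Krall system on $\mathbb R$ arises in this way, up to a real affine change of variable and constant factors.

**(c)** The set $\mathcal S$ is in bijection with the set of all points of $\mathrm{Gr}^{\rm ad}$ defined by functionals supported in the open upper half-plane.

In order two, the denominator of a real system is essentially a Wronskian of Hermite polynomials [GGM, GFGM]. In higher order it is nearly arbitrary.

**Corollary 3.** Let $\tau$ be any monic square-free real polynomial of degree $N>0$ without real zeros. Orthogonalize
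$$\{P\in\mathbb C[x]:\ \tau\mid 2\tau'P'-(\tau''+x\tau')P\}$$
by increasing degree for the weight $e^{-x^2/2}/\tau^2$. The result is a complete system of real orthogonal polynomials that are eigenfunctions of an operator of order $2N+2$. For $\tau$ outside a proper algebraic subset, no smaller positive order is possible.

The linear-algebra model in §2 is a version of the monad description of ideals of the Weyl algebra [KKO, BW]. For $\theta=0$, the functions (1) are closely related to the trigonometric wave functions of [H, HHI]. Counting roots of indicial polynomials, as in §6, is also used in [CS].

## 2. A model for the points of $\mathrm{Gr}^{\rm ad}$

Let $(X,Z,v,w)$ be any datum. With $A=x-X$ and $B=\partial-Z$ we have $BA-AB=vw$. A *cycle* is a triple $(p,u,s)\in\mathbb C[x]\oplus\mathbb C[x]^N\oplus\mathbb C[x]^N$ with
$$Bu+vp=As.\tag{3}$$
Put
$$\alpha(\phi)=(-w\phi,\ A\phi,\ B\phi),\qquad \pi(p,u,s)=p+wA^{-1}u.$$
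For polynomial $\phi$, the triple $\alpha(\phi)$ is a cycle, which we call a *boundary*. Clearly $\pi\alpha=0$. Let $V(X,Z)$ be the image of the cycles under $\pi$.

If a meromorphic solution of (3) has image $f$ under $\pi$, then
$$(p,u,s)=(f,0,A^{-1}vf)+\alpha(A^{-1}u).\tag{4}$$

**Lemma 4.** Let $V=V(X,Z)$.

1. A cycle killed by $\pi$ is a boundary. For $n\ge0$, each $f\in V_{<n}$ comes from a *reduced* cycle: $u$ is constant, $\deg p<n$ and $\deg s<n-1$.
2. $V$ is the point of $\mathrm{Gr}^{\rm ad}$ attached to the dual datum, and $\tau\mathbb C[x]\subset V\subset\tau^{-1}\mathbb C[x]$.

*Proof.* Dividing $u$ by $x-X$ and subtracting a boundary, we can make $u$ constant. Then (3) is solvable for $s$ exactly when
$$Zu=p(X)v,\tag{5}$$
and $s$ is unique. The polynomial part of $f$ is now $p$, which gives the degree bounds.

Suppose $f=0$. Then $p=0$, $Zu=0$, and $wX^ku=0$ for all $k$. The relation $ZX=XZ+vw-1$ gives $Z\mu(X)u=-\mu'(X)u$ for every polynomial $\mu$. Taking $\mu$ to be the minimal polynomial of $u$ shows that $u=0$. This proves part 1.

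The transposed argument shows that a row $y$ with $yZ=0$ and $yX^kv=0$ for all $k$ is zero. So (5) imposes $N$ independent conditions, and $\dim V_{<n}=n$ for large $n$.

Let $\mathcal O_\xi$ be the ring of holomorphic germs at $\xi$. Let $V_\xi$ be the space of meromorphic germs $f$ such that $(f,0,A^{-1}vf)+\alpha(\phi)$ is holomorphic for some meromorphic germ $\phi$. Then $\tau\mathcal O_\xi\subset V_\xi\subset\tau^{-1}\mathcal O_\xi$. Only the principal part of $\phi$ matters, and it vanishes off $\operatorname{spec}X$. Taking a rational $\phi$ with prescribed principal parts and using (4), we get
$$V=\{f\in\mathbb C(x):f\in V_\xi\text{ for all }\xi\}.$$

Let $V'=\eta^{-1}\ker C$ be the point attached to the dual datum, with $\tau\mid\eta$. Its stationary wave function, with $x$ as the spectral variable, is the image under $\pi$ of the entire solution $e^{xz}(1,-(z-Z)^{-1}v,0)$ of (3). It therefore lies in every $V_\xi$. The space $\eta V$ is cut out of $\mathbb C[x]$ by the one-point functionals annihilating the spaces $\eta V_\xi$. By (F1), these functionals lie in $C$. Thus $V'\subset V$, and the dimension count gives equality. ∎

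Now fix $(Y,Z,v,w)$ and $\theta$. Put $V^0=V(Y,Z)$ and $V=V(X,Z)$. By Lemma 4, $W=V(Z^T,Y^T)$.

The operator $\mathsf H=e^{\theta(\partial)}$ is invertible on polynomials and satisfies
$$\mathsf H(x-Y)\mathsf H^{-1}=x+\theta'(\partial)-Y=A+BD.$$
Hence
$$\Phi(p,u,s)=\mathsf H(p,\ u-Ds,\ s)$$
maps the cycles of $(Y,Z)$ bijectively onto those of $(X,Z)$. It sends the boundary of $\phi$ to the boundary of $\mathsf H\phi$. It induces an isomorphism $\Phi_*:V^0\to V$, which preserves nonnegative degrees and maps $V^0_{<0}$ onto $V_{<0}$. Conjugation by $\Phi$ or $\Phi^{-1}$ preserves the class of matrix differential operators with polynomial coefficients.

## 3. Proof of Theorem 1(a), (d), (e)

**A pairing.** We write cycles of the dual datum as rows. An element of $W$, in the variable $x$, is then $g=\tilde p+\tilde u(x-Z)^{-1}v$, where
$$\tilde u'-\tilde uY+\tilde pw=\tilde s(x-Z).\tag{6}$$
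Define a bilinear form by $[x^j,x^k]=j!\,\delta_{jk}$, so that $x$ and $\partial$ are adjoint. For $f\in V^0$ and $g\in W$, choose cycles and set
$$(f\mid g)=[\tilde p,p]+[\tilde s,s]-[\tilde u,u].$$
On a boundary $\alpha(\phi)$ this equals $[-\tilde pw+\tilde s(x-Z)-\tilde u'+\tilde uY,\ \phi]$, which vanishes by (6). The same holds in the other argument. So the pairing is well defined.

For $m\ge M$, put $b_m=(m-\Gamma)^{-1}v$ and $\tilde b_m=w(m-\Gamma)^{-1}$. Substitution shows that
$$\mathbf c_m=\big(x^m,\ -Yb_mx^m,\ b_m(x^m)'\big),\qquad \tilde{\mathbf c}_m=\big(x^m,\ -\tilde b_mZx^m,\ \tilde b_m(x^m)'\big)$$
are cycles of $(Y,Z)$ and of the dual datum, respectively. The second represents $S_m$. The first represents a function $R_m^0\in V^0$ with $\Phi_*R_m^0=R_m$. All these functions are monic of degree $m$. Hence $\dim V^0_{<n}=\dim W_{<n}=n$ for every $n\ge M$.

Since $\Gamma-vw=YZ-1$, we have
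$$\chi(m)+w\operatorname{adj}(m-\Gamma)v=\det(m+1-YZ)=\chi(m+1).\tag{7}$$
For $m,k\ge M$ it follows that
$$(R_m^0\mid S_k)=\delta_{mk}\,m!\big(1+\tilde b_m(m-\Gamma)b_m\big)=h_m\delta_{mk}.\tag{8}$$
Using reduced cycles, we also get $(R_m^0\mid W_{<M})=0=(V^0_{<M}\mid S_m)$ for $m\ge M$.

**Part (a).** Fix $n>M$ and $z\notin\operatorname{spec}Z$. Put $r=(z-Z)^{-1}v$ and $r_n=(n-YZ)^{-1}r$. The triple
$$\sum_{j<n}\frac{(xz)^j}{j!}\,(1,-r,0)+\frac{z^n}{(n-1)!}\,(0,\ -x^nr_n,\ x^{n-1}Zr_n)$$
is a cycle of $(Y,Z)$, because
$$Bu+vp=\frac{z^nx^{n-1}}{(n-1)!}(r-nr_n+xZr_n)=\frac{z^nx^{n-1}}{(n-1)!}(x-Y)Zr_n.$$
It represents an element $\Pi_{n,z}\in V^0_{<n}$. Pairing with a reduced cycle gives
$$(\Pi_{n,z}\mid g)=\tilde p(z)+\tilde ur=g(z)\qquad(g\in W_{<n}).$$
So the pairing of $V^0_{<n}$ with $W_{<n}$ is perfect. It is block diagonal, so the pairing of $V^0_{<M}$ with $W_{<M}$ is perfect too.

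Let $R^0_0,\dots,R^0_{M-1}\in V^0_{<M}$ be dual to $S_0,\dots,S_{M-1}$, and put $R_m=\Phi_*R_m^0$. Now (8) holds for all $m,k\ge0$, and $\Pi_{n,z}=\sum_{m<n}R^0_mS_m(z)/h_m$. Applying $\Phi_*$ gives
$$\sum_{m<n}\frac{R_m(x)S_m(z)}{h_m}=(1-wA^{-1}r)\sum_{j<n}\frac{H_jz^j}{j!}-\frac{z^n}{(n-1)!}\,wA^{-1}(H_n+DZH_{n-1})r_n.$$
The function $\sum H_jz^j/j!=e^{xz+\theta(z)}$ is entire in $(x,z)$, and $r_n=O(1/n)$. By Cauchy's estimates, the last term tends to zero locally uniformly. This proves (2). The remaining assertions of (a) follow from Lemma 4 and the dimension counts.

**Part (d).** If $\tau\mid f'$, the map
$$\mathbf F(p,u,s)=(fp,\ fu,\ fs+f'A^{-1}u)$$
has polynomial entries, preserves the cycles of $(X,Z)$, and induces multiplication by $f$. So $\Phi^{-1}\mathbf F\Phi$ is a differential operator with polynomial coefficients, and it shifts exponents by a bounded amount. The chosen cycles for $R_m^0$ and $S_m$ (reduced ones if $m<M$) involve only powers $x^j$ with $|j-m|\le M+1$. Therefore
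$$c_{mk}=h_k^{-1}\big(\Phi_*^{-1}(fR_m)\mid S_k\big)$$
vanishes when $|m-k|$ exceeds a constant.

**Part (e).** Here $D=-1$ and $X=Y+Z$. Let $\Phi_*^\vee:W\to V^\vee:=V(X^T,Y^T)$ be the map $\Phi_*$ for the dual datum, and put $R_k^\vee=\Phi_*^\vee S_k$. By symmetry, these are the coefficients in (2) for $\beta(W)=V^0$ with the basis $R_k^0$.

Take $f=p+wA^{-1}u\in V$ and $g=\tilde p+\tilde uA^{-1}v\in V^\vee$. In the product $gf$, substitute
$$vp=As-u'+Zu,\qquad \tilde pw=\tilde sA-\tilde u'+\tilde uY,\qquad vw=1+AZ-ZA.$$
The result is $\tilde pp+\tilde su+\tilde us-(\tilde uA^{-1}u)'+\tilde uXA^{-1}u$. Since $XA^{-1}=xA^{-1}-1$, we obtain
$$fg\,e^{-x^2/2}=\big(\tilde pp+\tilde ss-(\tilde u-\tilde s)(u-s)\big)e^{-x^2/2}-\big(\tilde uA^{-1}u\,e^{-x^2/2}\big)'.\tag{9}$$
So there are no residues.

If $(p,u,s)=\Phi(p_0,u_0,s_0)$, then $(p,u-s,s)=\mathsf H(p_0,u_0,s_0)$, and likewise for the dual cycle. Classical Hermite orthogonality says that $\int(\mathsf Ha)(\mathsf Hb)e^{-x^2/2}dx=\sqrt{2\pi}\,[a,b]$. Hence the integral of (9) is $\sqrt{2\pi}$ times the pairing of $\Phi_*^{-1}f$ with $(\Phi_*^\vee)^{-1}g$. Now (8) gives (e). ∎

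## 4. Proof of Theorem 1(b), (c)

**Lemma 5.** Suppose $L=\sum a_k\partial^k\ne0$ has rational coefficients and rational eigenfunctions of infinitely many degrees. Then $\deg a_k\le k$ for all $k$, so $L$ does not raise degrees. Moreover, there is a polynomial $\lambda$ such that every rational eigenfunction of degree $m$ has eigenvalue $\lambda(m)$.

*Proof.* Let $\delta=\max_k(\deg a_k-k)$. If $f\sim x^m$, then $Lf=\lambda(m)x^{m+\delta}+O(x^{m+\delta-1})$, where $\lambda$ is a nonzero combination of falling factorials. An eigenfunction with $\lambda(m)\neq0$ forces $\delta=0$. ∎

**Part (b).** We first work with $(Y,Z)$. Put $E=x\partial$ and $\hat\Gamma=YZ-1=\Gamma-vw$. Then $\hat\Gamma Y=Y(\Gamma-1)$ and $Z\hat\Gamma=(\Gamma-1)Z$. The Cayley–Hamilton theorem gives $q(\Gamma-1)=q(\Gamma)$, so
$$q(\hat\Gamma)Y=Yq(\Gamma),\qquad Zq(\hat\Gamma)=q(\Gamma)Z.\tag{10}$$
Define matrix polynomials in $E$ by
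$$Q=\frac{q(E)-q(\Gamma)}{E-\Gamma},\qquad \hat Q=\frac{q(E)-q(\hat\Gamma)}{E-\hat\Gamma}.$$
For any triple put $y=xs+Zu$, $\hat y=u'+Ys$ and $\gamma=Qy-\hat Q\hat y$. The cycle equation reads $y-\hat y=vp$. Define
$$\mathbf L(p,u,s)=\big(q(E)p+w\hat Q\hat y,\ \ q(\hat\Gamma)u-Y\gamma,\ \ q(\Gamma)s+\gamma'\big).$$
We check three properties.

*Cycles go to cycles.* Mark the quantities attached to $\mathbf L(p,u,s)$ with the subscript $1$. By (10),
$$y_1=q(\Gamma)y+(E-\Gamma)\gamma,\qquad \hat y_1=q(\hat\Gamma)\hat y.$$
Since $E-\Gamma=E-\hat\Gamma-vw$, we get $y_1-\hat y_1=q(E)(y-\hat y)+vw\hat Q\hat y=vp_1$.

*Boundaries go to boundaries.* For $\alpha(\phi)$ we have $y=(E-\Gamma)\phi$ and $\hat y=(E-\hat\Gamma)\phi$, so $\gamma=(q(\hat\Gamma)-q(\Gamma))\phi$. By (10), $\mathbf L\alpha(\phi)=\alpha(q(\hat\Gamma)\phi)$.

*The $\mathbf c_m$ are eigenvectors.* For $\mathbf c_m$ we have $\hat y=0$ and $y=(m-\Gamma)b_mx^m$, so $\gamma=(q(m)-q(\Gamma))b_mx^m$. By (10), $\mathbf L\mathbf c_m=q(m)\mathbf c_m$.

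Now pass to $(X,Z)$. The differential operator $\mathbf L_\theta=\Phi\mathbf L\Phi^{-1}$ preserves cycles and satisfies $\mathbf L_\theta\alpha=\alpha\,q(\hat\Gamma)$ on polynomial vectors. This is therefore an identity of differential operators, and it holds on rational vectors as well. Set
$$L_qf=\pi\,\mathbf L_\theta(f,0,A^{-1}vf).$$
This is a scalar differential operator with rational coefficients. By (4), $L_q\pi=\pi\mathbf L_\theta$ on cycles. Hence $L_qV\subset V$ and $L_qR_m=q(m)R_m$ for $m\ge M$.

The operator $T=(x+\theta'(\partial))\partial$ has order $d$ and satisfies $TH_m=mH_m$. The operator
$$K=\chi(T)-wA^{-1}(Y+D\partial)\operatorname{adj}(T-\Gamma)v$$
satisfies $KH_m=\chi(m)R_m$ for $m\ge M$. Thus $L_qK-Kq(T)$ has an infinite-dimensional kernel and is zero. So $L_q$ has order $d\deg q$.

By Lemma 5, $L_q$ preserves $V_{<M}$. If $M>0$ and $\mu$ is the characteristic polynomial of this restriction, then $\mu(L_q)$ kills $R_0,\dots,R_{M-1}$. This proves (b).

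**Part (c).** Let $L$ be such an operator. By Lemma 5, $LR_m=q(m)R_m$ for a polynomial $q$. As above, $LK=Kq(T)$.

Let $\nu$ be a root of $\chi$ and put $b=\operatorname{adj}(\nu-\Gamma)v$. Then $\Gamma b=\nu b$, and (7) gives $wb=\chi(\nu+1)\ne0$. Since $ZYb=\nu b\neq0$, we have $Yb\neq0$. The equation $\hat\Gamma Yb=(\nu-1)Yb$ gives
$$Yb=-\kappa\,(\nu-1-\Gamma)^{-1}v,\qquad \kappa:=wYb\ne0.$$

Let $H$ be a local solution of $TH=\nu H$ near a generic point. Then $TH'=(\nu-1)H'$ and $KH=-wA^{-1}(Y+D\partial)bH$. Using $A+Y+D\partial=x+\theta'(\partial)+DZ$, we find
$$\frac{\kappa}{\chi(\nu-1)}KH'=wA^{-1}(A+Y+D\partial)YbH'=\nu\,wA^{-1}(Y+D\partial)bH=-\nu KH.$$
Applying $L$ gives $(q(\nu)-q(\nu-1))KH=0$.

The operator $wA^{-1}(Y+D\partial)b$ is nonzero of order $d-1$. Indeed, its leading coefficient is a nonzero multiple of $wA^{-1}b\sim wb/x$ if $\theta\ne0$, and it is $wA^{-1}Yb\sim\kappa/x$ if $\theta=0$. So it cannot kill the $d$-dimensional space of solutions $H$. Thus $q(\nu)=q(\nu-1)$ at every root of $\chi$, and $L=L_q$. ∎

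## 5. Self-dual points give Krall systems

Let $\omega=e^{-x^2/2}/(\eta\bar\eta)$, where $\eta$ has no real zeros. For arbitrary $f,g\in\mathbb C(x)$ put
$$\langle f,g\rangle=\int_{\mathbb R+i\varepsilon}f\bar g\,\omega\,dx\qquad(\varepsilon>0\text{ sufficiently small}).$$
This is the $L^2(\omega)$ product when $f$ and $g$ have no real poles. Integration by parts gives $\langle Lf,g\rangle=\langle f,L^\dagger g\rangle$ for every $L$ with rational coefficients. We also need the following nondegeneracy property.

**(N)** If $\langle f,g\rangle=0$ for all $f$ in a nonzero ideal of $\mathbb C[x]$, then $g=0$.

To see this, choose a polynomial $\rho\neq0$ with $\rho g$ in the ideal, and take $f=\bar\rho\rho g$. Then $\int_{\mathbb R}|\rho g|^2\omega=0$.

**Proof of Theorem 2(a).** We work with the weight $e^{-x^2/2}$ and multiply by $\eta$ at the end. By Lemma 4 and (F2), $V=V(X,Z)$ for some datum. Apply Theorem 1 to $(X-Z,Z,v,w)$ with $\theta=-z^2/2$.

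By (9), $\overline{V^\vee}\subset V^\perp=V$. Counting dimensions gives $\overline{V^\vee}=V$. Let $m\ge M$. By Theorem 1(e), $R_m$ is orthogonal to $V_{<m}$. Since $R_m-\overline{R_m^\vee}\in V_{<m}$, we also get $\|R_m\|^2=\sqrt{2\pi}\,h_m$.

Any basis of $V_{<M}$ occurs as $R_0,\dots,R_{M-1}$ for a suitable choice of $S_0,\dots,S_{M-1}$. Take the Gram–Schmidt basis with squared norms $\sqrt{2\pi}$.

Since the $h_m$ are real, the rational function $\chi/\bar\chi$ has period $1$. Hence the monic polynomial $\chi$ is real. Choose a real $q$ with $q(m)-q(m-1)=\chi(m)$. Then $L=L_q$ has order $2N+2$.

As $L$ preserves $V_{<M}$, we have $\langle Lf,R_m\rangle=q(m)\langle f,R_m\rangle$ for all $f\in V$ and $m\ge M$. Since $V\supset\tau\mathbb C[x]$, (N) gives $L^\dagger R_m=q(m)R_m$ for these $m$. Hence $L^\dagger=L$. A symmetric operator that does not raise degrees is diagonal in the Gram–Schmidt basis. So every $R_m$ is an eigenfunction of $L$.

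For completeness, suppose $g\in L^2(e^{-x^2/2})$ is orthogonal to $\tau\mathbb C[x]$. The Fourier transform of $\bar g\tau e^{-x^2/2}$ is entire and has zero Taylor series, so $g=0$. Multiplying by $\eta$ and replacing $L$ by $\eta L\eta^{-1}$ finishes the proof. ∎

**Proof of Theorem 2(c).** Put $t=x-\xi$. A point $V=\eta^{-1}\ker C$ is equivalent to the family of its local spaces $V_\xi=\eta^{-1}\ker(C_\xi|_{\mathcal O_\xi})$. These are arbitrary subject to two conditions:

* $V_\xi=\mathcal O_\xi$ for all but finitely many $\xi$;
* for large $k$, we have $t^k\mathcal O_\xi\subset V_\xi\subset t^{-k}\mathcal O_\xi$ and $\dim V_\xi/t^k\mathcal O_\xi=k$.

By the Chinese remainder theorem, $V$ maps onto each $V_\xi/t^k\mathcal O_\xi$.

The form $\operatorname{res}_\xi f\bar ge^{-x^2/2}$ pairs the $2k$-dimensional space $t^{-k}\mathcal O_\xi/t^k\mathcal O_\xi$ perfectly with the corresponding space at $\bar\xi$. So the annihilator of $V_\xi$ is an admissible local space at $\bar\xi$. The equation $V=V^\perp$ says that this annihilator is $V_{\bar\xi}$, and this condition is symmetric in $\xi$ and $\bar\xi$. Absence of real poles means that $V_\xi=\mathcal O_\xi$ for real $\xi$. Thus the $V_\xi$ with $\operatorname{Im}\xi>0$ may be chosen freely, and they determine $V$. ∎

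**Proof of Corollary 3.** Let $\xi_1,\dots,\xi_N$ be the roots of $\tau$. Take
$$X=\operatorname{diag}(\xi_i),\qquad Z_{ii}=\frac{\xi_i}2,\qquad Z_{ij}=\frac1{\xi_j-\xi_i}\ \ (i\ne j),\qquad w=v^T=(1,\dots,1).$$
This is a datum, and $Y=X-Z=Z^T$. Equation (5) says that $p+\sum_ju_j/(x-\xi_j)$ has constant term $\xi_iu_i/2$ in its Laurent series at $\xi_i$. For $P/\tau$, this is the stated divisibility condition. Equivalently,
$$V_{\xi_i}=e^{x^2/4}(\mathbb Ct^{-1}+t\mathcal O_{\xi_i}).$$
So $V\in\mathcal S$, and Theorem 2(a) applies with $\eta=\tau$. The monic orthogonal polynomials are real because $V=\overline V$.

The hypothesis of Theorem 1(c) is the nonvanishing of a rational function of the coefficients of $\tau$. It is therefore enough to satisfy it once. Choose $\tau$ with distinct $\xi_i^2$, and multiply its roots by a large real number $a$. The eigenvalues of $a^{-2}ZZ^T$ tend to the distinct nonzero numbers $\xi_i^2/4$. So the hypothesis holds for large $a$. ∎

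**Example.** Let $\tau=x^2+a^2$ with $a>0$ and $a\neq1$, and put $c=(a-a^{-1})^2/4$. Then $\chi(m)=(m+c)(m+c+1)$, and (1) gives
$$P_{m+2}=(x^2+a^2)H_m+\frac{2xH_m'+(a^2-1)H_m}{m+c}\qquad(m\ge0).$$
These form an orthogonal basis for the weight $e^{-x^2/2}/(x^2+a^2)^2$, with squared norms $\sqrt{2\pi}\,m!\,(m+c+2)/(m+c)$. They are eigenfunctions of an operator of order six, with eigenvalues $(m+c)(m+c+1)(m+c+2)$.

## 6. Proof of Theorem 2(b)

Take a Krall system with operator $L=\sum_{k\le\ell}a_k\partial^k$ of order $\ell\geq1$. The space $U=\operatorname{span}\{P_n\}$ is $L$-invariant and has finite codimension in $\mathbb C[x]$. By Lemma 5, $\deg a_k\le k$.

**Step 1: the coefficients at finite points.** Fix $\xi\in\mathbb C$ and put $t=x-\xi$. Let $\Sigma$ be the set of orders of vanishing at $\xi$ of nonzero elements of $U$. The span of the $t^j$ with $j\notin\Sigma$ meets $U$ trivially. So $g_\xi=|\mathbb N_0\setminus\Sigma|$ is finite.

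Let $\mu=\max_k(k-\operatorname{ord}_\xi a_k)$. Then
$$L(t^j+\cdots)=\iota(j)\,t^{j-\mu}+\cdots,$$
where $\iota$ is a nonzero polynomial of degree at most $\ell$. If $j\in\Sigma$ and $j-\mu\notin\Sigma$, then $\iota(j)=0$. When $\mu>0$, this applies to the least element of $\Sigma$ in each residue class modulo $\mu$. Hence $\mu\le\ell$. In particular, $a_\ell$ is a polynomial and $a_{\ell-1}$ has at most simple poles.

**Step 2: the coefficients at infinity.** With $\sigma=-\omega'/\omega$, symmetry reads
$$L=\sum_k(\sigma-\partial)^k\circ\bar a_k.\tag{11}$$
Comparing the coefficients of $\partial^{\ell-1}$ shows that $\sigma$ is rational. It is real and has no real poles. If $\sigma=O(1/x)$, then $\omega$ decays at most like a power. If $\sigma$ has a nonzero finite limit, then $\omega$ grows exponentially at one end. Both contradict the finiteness of the moments. So $\sigma\sim cx^\delta$ with $\delta\ge1$ and $c\neq0$ real.

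Give $a(x)\partial^k$ the weight $\deg a+\delta k$. Let $\sum_kc_kx^{\Delta-\delta k}\partial^k$ be the part of $L$ of top weight $\Delta$, and put $F(\zeta)=\sum c_k\zeta^k$. Commutators lower the weight, so (11) gives $F(\zeta)=\bar F(c-\zeta)$.

Let $k_0$ be the order of vanishing of $F$ at $0$. Then $F$ vanishes to the same order at $c$, so $2k_0\le\ell$. Therefore
$$\deg a_\ell+\delta\ell\ \le\ \Delta=\deg a_{k_0}+\delta k_0\ \le\ (1+\delta)k_0\ \le\ (1+\delta)\ell/2.$$
Since $\deg a_\ell\ge0$, we conclude that $\delta=1$, that $\ell=2k_0$, and that $a_\ell$ is constant. By (11) this constant is real, and we normalize it to $1$. Then (11) gives
$$a_{\ell-1}+\bar a_{\ell-1}=-\ell\sigma.\tag{12}$$

**Step 3: the weight.** Return to Step 1. Now $\mu=\ell$, and $\iota$ is monic of degree $\ell$. Its roots are exactly the least elements $j_i\equiv i\pmod\ell$ of $\Sigma$, for $0\le i<\ell$. Every other $j\in\Sigma$ has $j-\ell\in\Sigma$. As $\Sigma$ is cofinite, it follows that
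$$\Sigma=\bigcup_i(j_i+\ell\mathbb N_0),\qquad\text{so}\qquad \sum_ij_i=\binom\ell2+\ell g_\xi.$$
On the other hand, the sum of the roots of $\iota$ is $\binom\ell2-\operatorname{res}_\xi a_{\ell-1}$. Hence $\operatorname{res}_\xi a_{\ell-1}=-\ell g_\xi$.

So $\eta=\prod_\xi(x-\xi)^{g_\xi}$ is a finite product, and $a_{\ell-1}+\ell\eta'/\eta$ is a polynomial. By (12),
$$\sigma=\eta'/\eta+\bar\eta'/\bar\eta+cx+c_0$$
with $c_0$ real. Integrability gives $c>0$. Since $\sigma$ has no real poles, $\eta$ has no real zeros. After a real affine change of variable and a rescaling,
$$\omega=e^{-x^2/2}/|\eta|^2.$$
The form $\langle\cdot,\cdot\rangle$ of §5 is now available, and $L$ is symmetric for it on all of $\mathbb C(x)$.

**Step 4: $\eta^{-1}U$ lies in $\mathrm{Gr}^{\rm ad}$.** Let $\mathcal E$ be the space of rational functions killed by some nonzero polynomial in $L$. Let $U'\subset\mathbb C[x]$ be any $L$-invariant subspace. Since $L$ does not raise degrees, $U'\subset\mathcal E$. By symmetry, the Gram–Schmidt basis $(e_j)$ of $U'$ consists of eigenfunctions with real eigenvalues $\lambda_j$. Each eigenvalue occurs at most $\ell$ times.

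Suppose $\rho(L)g=0$ with $\rho\neq0$. Then $\langle e_j,g\rangle=0$ unless $\rho(\lambda_j)=0$, and this leaves only finitely many $j$. Subtracting a finite combination of the $e_j$, we obtain:

$(*)$ For each $g\in\mathcal E$ there is $g_0\in U'$ with $\langle U',g-g_0\rangle=0$.

Together with (N), this gives:

$(**)$ An $L$-invariant subspace of $\mathbb C[x]$ that contains a nonzero ideal equals $\mathcal E$.

Consider the invariant space
$$\hat U=\{f\in\mathbb C[x]:L^jf\in\mathbb C[x]\text{ for all }j\}\supset U.$$
It is cut out by one-point functionals, namely the polar coefficients of the $L^jf$. These vanish on $U$, so they span a finite-dimensional space $C$. Thus $\hat U=\ker C$ contains a nonzero ideal, and $\hat U=\mathcal E$ by $(**)$.

Apply $(*)$ to $U'=U$ and $g\in\hat U$. The polynomial $g-g_0$ is orthogonal to a basis of $L^2(\omega)$, so it is zero. Hence
$$U=\ker C=\mathcal E.$$
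By the Chinese remainder theorem, $\ker C$ misses exactly $\dim C_\xi$ orders of vanishing at $\xi$. So $\dim C_\xi=g_\xi$, and $V=\eta^{-1}U$ belongs to $\mathrm{Gr}^{\rm ad}$.

**Step 5: self-duality.** The space $U^\perp:=\eta V^\perp$ consists of the rational $g$ such that $f\bar g\omega$ has no residues for every $f\in U$. It contains the ideal $\eta\bar\eta\,\mathbb C[x]$. It is $L$-invariant, because $(f\,\overline{Lg}-(Lf)\,\bar g)\omega$ is the derivative of a meromorphic function.

Since $U$ contains a nonzero ideal, the elements of $U^\perp$ have a common denominator. Those of bounded degree therefore form a finite-dimensional invariant space. So $U^\perp\subset\mathcal E=U\subset\mathbb C[x]$, and $(**)$ gives $U^\perp=U$.

Thus $V\in\mathcal S$, and the $P_n$ are, up to constant factors, the Gram–Schmidt basis of $\eta V$. ∎
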